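# ANALYTICITY ON FAMILIES OF CIRCLES: A PROOF IN ONE VARIABLE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Globevnik proved that a continuous function on the punctured plane is entire if it extends holomorphically from all circles surrounding the origin and from a nonempty open family of other circles. His proof uses analytic continuation in two complex variables. We give a short proof that needs only Fourier coefficients and elementary function theory in the plane. It works on any annulus, and among the circles surrounding the origin it uses only those that are nearly centered there.

## 1. Introduction and the main result

Let $\Delta(a,\rho)$ be the open disc with center $a$ and radius $\rho$, let $b\Delta(a,\rho)$ be its boundary, and put $\Delta=\Delta(0,1)$. A function *extends holomorphically from* $b\Delta(a,\rho)$ if it agrees on this circle with a function that is continuous on $\overline\Delta(a,\rho)$ and holomorphic on $\Delta(a,\rho)$. The circle *surrounds the origin* if $|a|<\rho$. A family of circles is *open* if the corresponding pairs $(a,\rho)$ form an open subset of $\mathbb C\times(0,\infty)$.

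The circles surrounding the origin do not detect holomorphy. Indeed,
$$
1/\overline{(a+\rho\zeta)}=\zeta/(\rho+\overline a\zeta)\qquad(\zeta\in b\Delta),
$$
so $1/\overline z$ extends holomorphically from all of them. Globevnik showed that any further open family of circles removes this defect.

**Theorem 1.1** [G4] *Let $f$ be continuous on $\mathbb C\setminus\{0\}$. Assume that $f$ extends holomorphically from all circles surrounding the origin, and from all members of some nonempty open family of circles not surrounding the origin. Then $f$ is the restriction of an entire function.*

Our purpose is to give a simple proof of this theorem. The following stronger statement takes no more work.

**Theorem 1.2** *Let $A=\{z\colon r_1<|z|<r_2\}$, where $0\le r_1<r_2\le\infty$. Let $\mathcal C$ be an open family of circles in $A$ which contains the circles $b\Delta(0,r)$, $r_1<r<r_2$, and at least one circle not surrounding the origin. If a continuous function $f$ on $A$ extends holomorphically from every circle in $\mathcal C$, then $f$ is the restriction of a function holomorphic on $\{z\colon |z|<r_2\}$.*

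To obtain Theorem 1.1, take $A=\mathbb C\setminus\{0\}$ and let $\mathcal C$ be the union of the two families. The second family is open and satisfies $|a|\ge\rho$, hence $|a|>\rho$, so its circles do lie in $A$.

The proof in [G4] follows the approach of [AG] and [G3], in which $f$ is lifted to the plane $\{(z,\overline z)\}\subset\mathbb C^2$. The lifted function is extended to wedge domains by a theorem from [G3], which rests on an approximation theorem from [G2]. The extensions are joined by the edge of the wedge theorem and carried to the origin by the continuity principle. Later theorems of Tumanov [T] and Globevnik [G5] are also proved in $\mathbb C^2$. They concern continuous one-parameter families of circles, whereas the two families in Theorem 1.1 need not be joined by a path.

We return instead to an older method, the Fourier decomposition that Globevnik applied to rotation invariant families of curves in [G1] and [G2]. Lemma 3.1 below, on a single Fourier term, belongs in substance to that work, and we claim no novelty for it. The obstacle to the method is that $\mathcal C$ is not rotation invariant. Lemma 2.1 removes this obstacle, and it is the step that we have not seen elsewhere. When a circle is rotated about the origin, each moment of $f$ on it is a function in the disc algebra of the rotation parameter. A moment that vanishes for small rotations therefore vanishes for all rotations. No result of the papers just cited is assumed in the proof.

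## 2. Fourier terms and rotations of a circle

All integrals are taken over $b\Delta$ with respect to normalized arc length $m$. The *disc algebra* consists of the continuous functions on $b\Delta$ that extend holomorphically from $b\Delta$. We use two standard facts.

(a) A continuous function $\varphi$ on $b\Delta$ is in the disc algebra if and only if $\int\varphi(\zeta)\zeta^k\,dm(\zeta)=0$ for all $k\ge1$.

(b) A function in the disc algebra that vanishes on an arc of positive length vanishes identically.

Let $A$, $\mathcal C$ and $f$ be as in Theorem 1.2. For $n\in\mathbb Z$ define the continuous function
$$
f_n(z)=\int f(sz)\,s^{-n}\,dm(s)\qquad(z\in A).
$$
Since $f_n(tz)=t^nf_n(z)$ for $|t|=1$, we have
$$
f_n(z)=c_n(|z|)\,z^n,\qquad\text{where } c_n(r)=r^{-n}f_n(r).\tag{2.1}
$$
The number $f_n(r)$ is the $n$-th Fourier coefficient of $s\mapsto f(rs)$. As $f$ extends holomorphically from each $b\Delta(0,r)$, it follows from (a) and (2.1) that
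$$
f_n\equiv0\qquad(n<0).\tag{2.2}
$$

**Lemma 2.1** *Every $f_n$ extends holomorphically from every circle in $\mathcal C$.*

**Proof.** Fix $b\Delta(a,\rho)\in\mathcal C$ and $k\ge1$, and put
$$
M(s)=\int f\bigl(s(a+\rho\zeta)\bigr)\,\zeta^k\,dm(\zeta)\qquad(s\in b\Delta).
$$
The function $M$ is continuous, and by Fubini's theorem its Fourier coefficients are
$$
\int M(s)\,s^{-n}\,dm(s)=\int f_n(a+\rho\zeta)\,\zeta^k\,dm(\zeta)\qquad(n\in\mathbb Z).\tag{2.3}
$$
By (2.2) they vanish for $n<0$, so $M$ is in the disc algebra.

Since $\mathcal C$ is open, it contains $b\Delta(sa,\rho)$ for all $s\in b\Delta$ near $1$. For these $s$ the function $\zeta\mapsto f(sa+s\rho\zeta)$ is in the disc algebra, so $M(s)=0$. By (b), $M\equiv0$. Thus the right side of (2.3) vanishes for all $n$ and all $k\ge1$, and the lemma follows from (a). ∎

## 3. Functions of the form $c(|z|)z^n$

**Lemma 3.1** *Let $a\neq0$, $\rho>0$ and $|a|\ne\rho$, and let $c$ be a continuous function on the interval $I=\bigl[\,\bigl||a|-\rho\bigr|,\ |a|+\rho\,\bigr]$. Suppose that $c(|z|)z^n$ extends holomorphically from $b\Delta(a,\rho)$ for some integer $n\ge0$. Then*

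*(i) $c$ is real analytic in the interior of $I$;*

*(ii) if $|a|>\rho$, then $c$ is constant on $I$.*

**Proof.** A rotation about the origin only multiplies $c(|z|)z^n$ by a nonzero constant, so we may assume that $a>0$. Put
$$
u(\zeta)=c(|a+\rho\zeta|)\qquad(\zeta\in b\Delta).
$$
By assumption $(a+\rho\zeta)^nu(\zeta)$ is in the disc algebra. Dividing its extension by $(a+\rho\zeta)^n$, we extend $u$ to a function that is continuous on $\overline\Delta$ and holomorphic on $\Delta$, apart from a possible pole at $-a/\rho\in\Delta$ when $a<\rho$.

For $\zeta\in b\Delta$ the numbers $a+\rho\zeta$ and $a+\rho/\zeta$ are conjugate, so
$$
u(\zeta)=u(1/\zeta).
$$
Use this formula to define $u$ for $|\zeta|>1$. The resulting function is continuous across $b\Delta$, so by Morera's theorem it is holomorphic in a neighbourhood of $b\Delta$. Now
$$
c(r)=u\bigl(e^{i\theta(r)}\bigr),\qquad \theta(r)=\arccos\frac{r^2-a^2-\rho^2}{2a\rho}\qquad(r\in I),
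$$
and $\theta$ is real analytic in the interior of $I$. This proves (i).

If $a>\rho$ there is no pole, so $u$ is a bounded entire function. By Liouville's theorem it is constant, which proves (ii). ∎

## 4. Proof of Theorem 1.2

Fix $n\ge0$. By (2.1) and Lemma 2.1, the function $c_n(|z|)z^n$ extends holomorphically from every circle in $\mathcal C$.

Let $r_1<r<r_2$. The open family $\mathcal C$ contains $b\Delta(0,r)$, so it contains $b\Delta(\varepsilon,r)$ for some $\varepsilon$, $0<\varepsilon<r$. By Lemma 3.1(i), $c_n$ is real analytic on $(r-\varepsilon,r+\varepsilon)$. Hence $c_n$ is real analytic on $(r_1,r_2)$.

The family $\mathcal C$ also contains a circle $b\Delta(a,\rho)$ not surrounding the origin. Since $0\notin A$, we have $|a|>\rho$. By Lemma 3.1(ii), $c_n$ is constant on $[\,|a|-\rho,|a|+\rho\,]$. By the identity theorem, $c_n$ equals a constant $\gamma_n$ on all of $(r_1,r_2)$.

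It follows that
$$
|\gamma_n|\,r^n=|f_n(r)|\le\max_{|z|=r}|f(z)|\qquad(n\ge0,\ r_1<r<r_2),
$$
so the power series $h(z)=\sum_{n\ge0}\gamma_nz^n$ converges for $|z|<r_2$. By (2.1) and (2.2), the continuous functions $f$ and $h$ have the same Fourier coefficients on each circle $b\Delta(0,r)$, $r_1<r<r_2$. Therefore $f=h$ on $A$. This proves Theorem 1.2, and with it Theorem 1.1. ∎

**Remark** In Theorem 1.1 the second family can be replaced by the circles $b\Delta(sa,\rho)$, $s\in E$, where $|a|>\rho$ and $E\subset b\Delta$ is any set of positive measure. Indeed, a function in the disc algebra that vanishes on such a set vanishes identically [R, Theorem 17.18]. With this fact in place of (b), the proof of Lemma 2.1 shows that every $f_n$ extends holomorphically from $b\Delta(a,\rho)$. The rest of the argument is unchanged.

## 5. Examples

The function $1/\overline z$ shows that Theorem 1.2 fails if all circles in $\mathcal C$ surround the origin. Thus an open family of circles in $A$ that contains all the circles $b\Delta(0,r)$, $r_1<r<r_2$, detects holomorphy on $A$ if and only if one of its members does not surround the origin.

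In the Remark, a finite set $E$ would not suffice. The following is a variant of an example in [G4, Section 7]. Given $|a_j|>\rho_j>0$, $1\le j\le N$, put
$$
f(z)=\prod_{j=1}^N\frac{(z-a_j)(\overline z-\overline{a_j})-\rho_j^2}{\overline z}\qquad(z\ne0).
$$
This is a polynomial in $z$ and $1/\overline z$, so it extends holomorphically from every circle surrounding the origin. It also extends from each $b\Delta(a_j,\rho_j)$, because it vanishes there. Since it vanishes on a circle without vanishing identically, it is not holomorphic.

## REFERENCES

[AG] M. Agranovsky, J. Globevnik: Analyticity on circles for rational and real-analytic functions of two real variables. J. d'Analyse Math. 91 (2003) 31–65

[G1] J. Globevnik: Analyticity on rotation invariant families of curves. Trans. Amer. Math. Soc. 280 (1983) 247–254

[G2] J. Globevnik: Testing analyticity on rotation invariant families of curves. Trans. Amer. Math. Soc. 306 (1988) 401–410

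[G3] J. Globevnik: Holomorphic extensions from open families of circles. Trans. Amer. Math. Soc. 355 (2003) 1921–1931

[G4] J. Globevnik: Analyticity on families of circles. Israel J. Math. 142 (2004) 29–45; arXiv:math/0311238

[G5] J. Globevnik: Analyticity of functions analytic on circles. J. Math. Anal. Appl. 360 (2009) 363–368; arXiv:0906.1295

[R] W. Rudin: *Real and Complex Analysis*, third edition. McGraw-Hill, New York 1987

[T] A. Tumanov: Testing analyticity on circles. Amer. J. Math. 129 (2007) 785–790
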